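# A short proof that the Isbell envelope is the free cylinder factorisation system

Claude

*Autonomous unpublished manuscript*

**Abstract.** Garner proved that the Isbell envelope of a locally small category is the free category with a cylinder factorisation system, and that the resulting biadjunction is pseudomonadic. We give a simpler proof of both theorems. Every cylinder factorisation system is the restriction of a pair of orthogonal classes of *arrows* in a presheaf category. The free extension of a functor is then obtained by factorising the canonical map from its left to its right Kan extension. It preserves the two classes by the cancellation law for orthogonal arrows.

## 1. Introduction

### Definitions

Diagrams are small. Categories, other than functor categories, are locally small. A dot denotes composition of arrows or vertical composition of natural transformations.

A *cylinder* $r\colon D\rightsquigarrow E$ between two diagrams is a family $r_{ij}\colon Di\to Ej$, natural in $i$ and $j$. Cocones $D\to V$, cones $W\to E$ and single arrows are special cases. A cocone $p\colon D\to V$ is *orthogonal* to a cone $q\colon W\to E$, written $p\perp q$, if every square $q\cdot h=k\cdot p$, with $h$ a cocone and $k$ a cone, has a unique *filler*: an arrow $j\colon V\to W$ with $j\cdot p=h$ and $q\cdot j=k$.

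A *cylinder factorisation system* consists of a class $\mathcal E$ of cocones and a class $\mathcal M$ of cones such that:

- (i) both classes are closed under composition with isomorphisms at the vertex;
- (ii) $p\perp q$ for all $p\in\mathcal E$ and $q\in\mathcal M$;
- (iii) every cylinder factors as $q\cdot p$ with $p\in\mathcal E$ and $q\in\mathcal M$.

Categories with such a system, functors preserving both classes, and all natural transformations form a 2-category $\mathbf{CFS}$.

Let $\widehat{\mathcal C}=[\mathcal C^{\mathrm{op}},\mathbf{Set}]$. Let $\mathcal{PC}\subset\widehat{\mathcal C}$ consist of the *small* presheaves, that is, the small colimits of representables, and let $\mathcal P^\dagger\mathcal C=\mathcal P(\mathcal C^{\mathrm{op}})^{\mathrm{op}}$. An object $X$ of the *Isbell envelope* $\mathcal{IC}$ [6] consists of $X^+\in\mathcal{PC}$, $X^-\in\mathcal P^\dagger\mathcal C$ and a natural pairing
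$$\xi^X\colon X^-(b)\times X^+(a)\to\mathcal C(a,b).$$
A morphism $f\colon X\to Z$ consists of $f^+\colon X^+\to Z^+$ in $\mathcal{PC}$ and $f^-\colon X^-\to Z^-$ in $\mathcal P^\dagger\mathcal C$ with $\xi^Z(z,f^+x)=\xi^X(f^-z,x)$. The functor $Y\colon\mathcal C\to\mathcal{IC}$ sends $c$ to $\mathcal C(-,c)$ and $\mathcal C(c,-)$, paired by composition. The construction is self-dual: $\mathcal I(\mathcal C^{\mathrm{op}})\cong(\mathcal{IC})^{\mathrm{op}}$.

### The theorems

The following are Theorems 3.3 and 4.1 of Garner [4]. We use the numbering of the arXiv version.

**Theorem A.** *The cocones $p$ with $p^+$ colimiting and the cones $q$ with $q^-$ limiting form a cylinder factorisation system on $\mathcal{IC}$. For every $\mathcal D\in\mathbf{CFS}$, restriction along $Y$ is an equivalence*
$$\mathbf{CFS}(\mathcal{IC},\mathcal D)\to\mathbf{CAT}(\mathcal C,\mathcal D).$$

Thus $\mathcal I$ is left biadjoint to the forgetful 2-functor. This gives a pseudomonad $\mathcal I$ on $\mathbf{CAT}$, the *Isbell monad*. It also gives a comparison $K\colon\mathbf{CFS}\to\mathcal I\text{-}\mathbf{Alg}$ into the 2-category of pseudoalgebras and pseudomorphisms.

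**Theorem B.** *There is a 2-functor $J\colon\mathcal I\text{-}\mathbf{Alg}\to\mathbf{CFS}$, commuting strictly with the forgetful 2-functors, which is a biequivalence and satisfies $JK=1$. Hence $K$ is a biequivalence, so $\mathbf{CFS}$ is pseudomonadic over $\mathbf{CAT}$.*

Section 7 derives the two remaining theorems of [4], on lax morphisms and on restricted classes of diagrams.

### Previous work

The analogue for single arrows is due to Korostenski and Tholen [8], and Geiß [5] recently extended it to ∞-categories. For cylinders, the only proof I know is Garner's. The later accounts of the envelope in [1, §12] and [9, §5.2] refer to his paper.

Garner's proof of Theorem A works with the categories of elements of $X^+$ and $X^-$. These can be large, so he first extends every cylinder factorisation system to "essentially small" diagrams. He then builds the extensions of functors and natural transformations by hand. The hardest step is to show that an extended functor preserves $\mathcal E$. For this he proves that a functor between categories of elements is final, and then solves a lifting problem in two stages.

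### What is new

The contribution is the proof.

1. We reduce an arbitrary cylinder factorisation system to orthogonality of arrows (Lemma 1). Garner observed such a reduction for complete and cocomplete categories [4, Examples 2.4(c)]. It becomes available in general once we pass to presheaves and do not require every arrow there to factorise.
2. We characterise the functors on $\mathcal{IC}$ that preserve $\mathcal E$ by a condition on one Kan extension counit (Lemma 3). The proof is a single commutative square, and it replaces Garner's hardest step. Essentially small diagrams, categories of elements and final functors are no longer needed.
3. We define the system on a pseudoalgebra as the *image* of the free system. Its preservation by the structure map and by pseudomorphisms is then immediate, as is $JK=1$. This replaces Garner's calculus of cocones "nearly in $\mathcal E$".

Factorising the map from a left to a right Kan extension is the idea behind the intermediate extension of Beilinson, Bernstein and Deligne [2]. It is also familiar from Reedy categories [10]. Lemma 2, the filler computation in Lemma 5, the strategy of Lemma 6 and the retract argument in Section 7 follow Garner. They are all proved here, and no result of [4] is assumed.

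## 2. Two standard facts

**Orthogonal arrows** (see [3, §2.1]). A *prefactorisation system* is a pair $(\mathcal L,\mathcal R)$ of classes of arrows, each the orthogonal complement of the other. No factorisations are required to exist. The following properties are immediate from the unique existence of fillers.

- $\mathcal L\cap\mathcal R$ is the class of isomorphisms.
- $\mathcal L$ is closed under retracts and pointwise colimits of arrows. If $f$ and $g\cdot f$ lie in $\mathcal L$, so does $g$ (*cancellation*). The duals hold for $\mathcal R$.
- A natural transformation with components in $\mathcal L$ is orthogonal, in the functor category, to one with components in $\mathcal R$.
- Any choice of $(\mathcal L,\mathcal R)$-factorisations of the components of a natural transformation extends uniquely to a factorisation in the functor category.

**Kan extensions** (see [7, §§4.1–4.3, 5.7]). The category $\mathcal{PC}$ is locally small and closed under small colimits in $\widehat{\mathcal C}$. A functor $F\colon\mathcal C\to\mathcal K$ into a cocomplete category has a cocontinuous extension $(-)*F\colon\mathcal{PC}\to\mathcal K$.

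Let $Y\colon\mathcal C\to\mathcal B$ be a full inclusion with every presheaf $\mathcal B(Y-,X)$ small. Then
$$F_!X=\mathcal B(Y-,X)*F$$
is the left Kan extension of $F$. We may take $F_!Y=F$, and restriction is then a bijection from transformations $F_!\Rightarrow H$ to transformations $F\Rightarrow HY$, for every $H\colon\mathcal B\to\mathcal K$. The dual hypotheses give the right Kan extension $F_*$. None of this requires $\mathcal K$ to be locally small.

## 3. Cocones and cones as arrows

Let $\mathcal D\in\mathbf{CFS}$, and regard $\mathcal D$ as a full subcategory of the complete and cocomplete category $\widehat{\mathcal D}$. **Limits and colimits of diagrams in $\mathcal D$ are always taken in $\widehat{\mathcal D}$.**

A cylinder $D\rightsquigarrow E$ is then the same thing as an arrow $\operatorname{colim}D\to\lim E$. In particular, a cocone $p$ is an arrow $\bar p\colon\operatorname{colim}D\to V$, and a cone $q$ is an arrow $\bar q\colon W\to\lim E$. This correspondence respects composition, so it matches squares and fillers:
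$$p\perp q\iff\bar p\perp\bar q.\tag{1}$$

**Lemma 1.** *There is a prefactorisation system $(\mathcal L,\mathcal R)$ on $\widehat{\mathcal D}$ such that $p\in\mathcal E\iff\bar p\in\mathcal L$ and $q\in\mathcal M\iff\bar q\in\mathcal R$.*

*Proof.* Let $\mathcal R$ be the right orthogonal complement of $\{\bar p:p\in\mathcal E\}$, and let $\mathcal L$ be the left orthogonal complement of $\mathcal R$. Both forward implications hold, by construction and by (1).

Suppose $\bar p\in\mathcal L$. Factor $p=t\cdot s$, where $s\in\mathcal E$ and $t$ is a single arrow in $\mathcal M$. Then $\bar p=t\cdot\bar s$, so cancellation gives $t\in\mathcal L\cap\mathcal R$. Thus $t$ is invertible and $p\in\mathcal E$. The argument for cones is dual. ∎

We record three consequences, each of which has a dual.

- **(C1)** If $t\cdot s$ is an $(\mathcal E,\mathcal M)$-factorisation of an $\mathcal E$-cocone, then $t$ is invertible. This was just shown.
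- **(C2)** A cone orthogonal to all of $\mathcal E$ lies in $\mathcal M$, by (1) and the definition of $\mathcal R$.
- **(C3)** $\mathcal E$ is closed under isomorphism of cocones, where both the diagram and the vertex may change by an isomorphism.

From now on we use only Lemma 1 and the fact that $\widehat{\mathcal D}$ is complete, cocomplete and contains $\mathcal D$ fully. These properties are self-dual, so we may argue by duality.

## 4. The envelope

**Lemma 2.**

*(a) The classes in Theorem A form a cylinder factorisation system on $\mathcal{IC}$.*

*(b) $Y$ is fully faithful, and $\mathcal{IC}(Y-,X)\cong X^+$ and $\mathcal{IC}(X,Y-)\cong X^-$ naturally in $X$.*

*(c) Every $X$ admits an $\mathcal E$-cocone $YD\to X$ and an $\mathcal M$-cone $X\to YE$, for some diagrams $D,E$ in $\mathcal C$.*

*Proof.* Define $\Sigma\colon\mathcal P^\dagger\mathcal C\to\widehat{\mathcal C}$ by $(\Sigma Q)(a)=\mathrm{Nat}(Q,\mathcal C(a,-))$. A pairing is an arrow $\xi^X\colon X^+\to\Sigma X^-$, and the condition on a morphism $f\colon X\to Z$ reads
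$$\xi^Z\cdot f^+=\Sigma f^-\cdot\xi^X.\tag{2}$$

(a) Axiom (i) is clear. For the others, note that a colimit cocone is orthogonal to every cone, and dually.

For (ii), take a square $q\cdot h=k\cdot p$ with $p\colon D\to V$ in $\mathcal E$ and $q\colon W\to E$ in $\mathcal M$. Its two projections have unique fillers $j^+$ and $j^-$. They satisfy (2), because $p^+$ is colimiting and
$$\xi^W\cdot j^+\cdot p^+=\xi^W\cdot h^+=\Sigma h^-\cdot\xi^D=\Sigma j^-\cdot\xi^V\cdot p^+.$$

For (iii), take $r\colon D\rightsquigarrow E$. Write $r^+=q^+\cdot p^+$ with $p^+\colon D^+\to V^+$ colimiting, and $r^-=q^-\cdot p^-$ with $q^-\colon V^-\to E^-$ limiting. Equation (2) for $r$ is a square
$$\Sigma q^-\cdot(\Sigma p^-\cdot\xi^D)=(\xi^E\cdot q^+)\cdot p^+$$
in $\widehat{\mathcal C}$. Let $\xi^V\colon V^+\to\Sigma V^-$ be its filler. The two filler equations are exactly (2) for $p$ and for $q$. So $r=q\cdot p$ is the required factorisation.

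(b) By the Yoneda lemma, condition (2) for $f\colon Ya\to X$ says just that $f^-=\xi^X(f^+1_a)$. Thus $f\mapsto f^+$ is a bijection
$$\mathcal{IC}(Ya,X)\cong\mathcal{PC}(\mathcal C(-,a),X^+)\cong X^+(a).$$
Taking $X=Yb$ shows that $Y$ is fully faithful. The other isomorphism is dual.

(c) Write $X^+$ as a small colimit of representables, and lift the colimit cocone through this bijection. The cone is dual. ∎

We now regard $Y$ as a full inclusion.

## 5. Proof of Theorem A

Fix $\mathcal D\in\mathbf{CFS}$, with $(\mathcal L,\mathcal R)$ as in Lemma 1. By Lemma 2(b), each $F\colon\mathcal C\to\mathcal D\subset\widehat{\mathcal D}$ has Kan extensions
$$F_!,\,F_*\colon\mathcal{IC}\to\widehat{\mathcal D},$$
and $F_!X\cong X^+*F$. Hence $F_!$ sends $\mathcal E$-cocones to colimits. Dually, $F_*$ sends $\mathcal M$-cones to limits.

For $G\colon\mathcal{IC}\to\mathcal D$ with $GY=F$, let
$$\lambda^G\colon F_!\Rightarrow G,\qquad\rho^G\colon G\Rightarrow F_*$$
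be the transformations that restrict to $1_F$.

**Lemma 3.** *$G$ preserves $\mathcal E$ if and only if all components of $\lambda^G$ lie in $\mathcal L$. Dually, $G$ preserves $\mathcal M$ if and only if all components of $\rho^G$ lie in $\mathcal R$.*

*Proof.* For each $\mathcal E$-cocone $p\colon D\to X$, naturality of $\lambda=\lambda^G$ gives a commutative square
$$\begin{array}{ccc}
\operatorname{colim}F_!D&\xrightarrow{\ \ \cong\ \ }&F_!X\\[2pt]
{\scriptstyle\operatorname{colim}\lambda D}\Big\downarrow&&\Big\downarrow{\scriptstyle\lambda_X}\\[2pt]
\operatorname{colim}GD&\xrightarrow{\ \ \overline{Gp}\ \ }&GX.
\end{array}$$
If the components of $\lambda$ lie in $\mathcal L$, then so do both vertical arrows. Cancellation gives $\overline{Gp}\in\mathcal L$, that is, $Gp\in\mathcal E$.

Conversely, suppose $G$ preserves $\mathcal E$. Given $X$, use Lemma 2(c) to choose $p$ with $D$ in $\mathcal C$. The left arrow is then invertible, so $\lambda_X\cong\overline{Gp}\in\mathcal L$. ∎

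**Proposition 4.**

*(a) Every $F\colon\mathcal C\to\mathcal D$ equals $GY$ for some $G\colon\mathcal{IC}\to\mathcal D$ in $\mathbf{CFS}$.*

*(b) Let $G,H\colon\mathcal{IC}\to\mathcal D$, where $G$ preserves $\mathcal E$ and $H$ preserves $\mathcal M$. Then every $\alpha\colon GY\Rightarrow HY$ extends uniquely to a transformation $G\Rightarrow H$.*

*Proof.* (a) Let $\kappa\colon F_!\Rightarrow F_*$ restrict to $1_F$. By Lemma 2(c), each $\kappa_X$ has the form $\operatorname{colim}FD\to\lim FE$, so it is a cylinder in $\mathcal D$. Factorising that cylinder gives an $(\mathcal L,\mathcal R)$-factorisation
$$F_!X\to GX\to F_*X,\qquad GX\in\mathcal D.$$
For $X\in\mathcal C$, choose both factors to be identities. These factorisations assemble into $F_!\Rightarrow G\Rightarrow F_*$ with $GY=F$. The two transformations restrict to $1_F$, so they are $\lambda^G$ and $\rho^G$. By Lemma 3, $G$ preserves both classes.

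(b) Let $\alpha_!$ and $\alpha_*$ in the following square be the transformations that restrict to $\alpha$:
$$\begin{array}{ccc}
(GY)_!&\xrightarrow{\ \ \lambda^G\ \ }&G\\[2pt]
{\scriptstyle\alpha_!}\Big\downarrow&&\Big\downarrow{\scriptstyle\alpha_*}\\[2pt]
H&\xrightarrow{\ \ \rho^H\ \ }&(HY)_*.
\end{array}$$
Transformations out of a left Kan extension, or into a right one, are determined by their restrictions. So the square commutes, and its fillers are exactly the extensions of $\alpha$. By Lemma 3, $\lambda^G\perp\rho^H$, so there is exactly one. ∎

By (a) and (b), restriction $\mathbf{CFS}(\mathcal{IC},\mathcal D)\to\mathbf{CAT}(\mathcal C,\mathcal D)$ is surjective on objects and fully faithful. Together with Lemma 2(a), this proves Theorem A. ∎

## 6. Proof of Theorem B

### Conventions

A left biadjoint is determined up to equivalence, so we may build it from the strict extensions of Proposition 4(a). Thus $\mathcal IF$ is a chosen extension of $YF$. For $\mathcal D\in\mathbf{CFS}$, the structure map $\mathcal{ID}\to\mathcal D$ of $K\mathcal D$ is a chosen extension of $1_{\mathcal D}$. The multiplication $\mu$ is the case $\mathcal D=\mathcal{IC}$. All these functors lie in $\mathbf{CFS}$, and
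$$(\mathcal IF)Y=YF,\qquad(\mathcal I\alpha)Y=Y\alpha,\qquad\mu Y=1.$$

The structural isomorphisms, such as $\mathcal IG\,\mathcal IF\cong\mathcal I(GF)$ and $\mu\,\mathcal{II}F\cong\mathcal IF\,\mu$, are the unique 2-cells that restrict along $Y$ to identities. We omit them from the axioms below. This is harmless, because an axiom containing them is used or checked only after restriction along $Y$.

A *pseudoalgebra* is a functor $A\colon\mathcal{IC}\to\mathcal C$ with isomorphisms $\theta\colon AY\Rightarrow1$ and $\pi\colon A\,\mathcal IA\Rightarrow A\mu$. It satisfies the unit axiom $\pi\,\mathcal IY=A\,\mathcal I\theta$, and an associativity axiom that we do not need.

A *lax morphism* $(\mathcal C,A)\to(\mathcal D,B)$ is a functor $F$ with a 2-cell $\varphi\colon B\,\mathcal IF\Rightarrow FA$ such that
$$F\theta\cdot\varphi Y=\theta F,\tag{3}$$
$$F\pi\cdot\varphi\,\mathcal IA\cdot B\,\mathcal I\varphi=\varphi\mu\cdot\pi\,\mathcal{II}F.\tag{4}$$
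It is a *pseudomorphism* if $\varphi$ is invertible. An *algebra 2-cell* is a transformation $\alpha\colon F\Rightarrow F'$ with
$$\alpha A\cdot\varphi=\varphi'\cdot B\,\mathcal I\alpha.\tag{5}$$

### The image system

For a pseudoalgebra $(\mathcal C,A)$, let $\mathcal E_A$ consist of the cocones isomorphic to $Ap$ for some $\mathcal E$-cocone $p$ in $\mathcal{IC}$. Define $\mathcal M_A$ dually.

**Lemma 5.** *$(\mathcal E_A,\mathcal M_A)$ is a cylinder factorisation system on $\mathcal C$, and $A$ preserves both classes.*

*Proof.* Axiom (i) and the last assertion hold by definition. For (iii), given a cylinder $r$, factor $Yr=q\cdot p$ and transport $AYr=Aq\cdot Ap$ along $\theta$.

For (ii), it suffices to show $Ap\perp Aq$ for $p\in\mathcal E$ and $q\in\mathcal M$. Factor $Yp=t_0\cdot s_0$ in $\mathcal{IIC}$. Applying $\mu$ gives a factorisation of $p$, so $\mu t_0$ is invertible by (C1). Applying $\mathcal IA$ instead gives
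$$YAp=t\cdot s,\qquad s\in\mathcal E,\qquad At\cong A\mu t_0\ \text{ invertible}.$$
Dually, $YAq=v\cdot u$ with $v\in\mathcal M$ and $Au$ invertible.

Now take a square $Aq\cdot h=k\cdot Ap$. The square $v\cdot(u\cdot Yh)=(Yk\cdot t)\cdot s$ in $\mathcal{IC}$ has a unique filler $\ell$. Any filler $j$ of the first square satisfies $u\cdot Yj\cdot t=\ell$, and hence
$$Au\cdot AYj\cdot At=A\ell.\tag{6}$$
Since $Au$ and $At$ are invertible and $AY\cong1$, exactly one arrow $j$ satisfies (6). This $j$ is a filler. Indeed, precomposing (6) with $As$ gives $Au\cdot AY(j\cdot Ap)=Au\cdot AYh$, so $j\cdot Ap=h$. Dually, $Aq\cdot j=k$. ∎

From now on each pseudoalgebra carries this system.

**Lemma 6.** *A functor $F\colon(\mathcal C,A)\to(\mathcal D,B)$ preserving $\mathcal M$ has exactly one lax morphism structure. This structure is invertible if $F$ also preserves $\mathcal E$. Every natural transformation between functors preserving $\mathcal M$ is an algebra 2-cell.*

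*Proof.* First, every pseudoalgebra satisfies $\pi Y=\theta A$. Indeed, restricting the unit axiom gives $\pi YY=AY\theta$. This equals $\theta AY$ by interchange, since $\theta$ is invertible. Now apply Proposition 4(b).

Equation (3) prescribes $\varphi Y$, and makes it invertible. As $B\,\mathcal IF$ preserves $\mathcal E$ and $FA$ preserves $\mathcal M$, Proposition 4(b) gives exactly one $\varphi$ satisfying (3). If $F$ preserves both classes, then $\varphi$ is invertible by Theorem A.

In (4) and (5), the source functor preserves $\mathcal E$ and the target functor preserves $\mathcal M$. So both equations may be checked after restriction along $Y$. By (3) and interchange, the left side of (4) restricts to
$$F\theta A\cdot\varphi YA\cdot BY\varphi\;=\;\theta FA\cdot BY\varphi\;=\;\varphi\cdot\theta B\,\mathcal IF,$$
which is the restriction of the right side. Restricting (5), composing with the isomorphism $F'\theta$ and using (3) gives $\alpha\cdot\theta F=\theta F'\cdot BY\alpha$. This holds by interchange. ∎

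*Proof of Theorem B.* Put $J(\mathcal C,A)=(\mathcal C,\mathcal E_A,\mathcal M_A)$. A pseudomorphism $F$ preserves both classes, because $FA\cong B\,\mathcal IF$ and $\mathcal IF$ lies in $\mathbf{CFS}$. So $J$ is a 2-functor over $\mathbf{CAT}$. By Lemma 6, it is an isomorphism on each hom-category.

Let $(\mathcal D,\mathcal E,\mathcal M)\in\mathbf{CFS}$. The structure map $A$ of $K\mathcal D$ lies in $\mathbf{CFS}$, so $\mathcal E_A\subset\mathcal E$ and $\mathcal M_A\subset\mathcal M$ by (C3). By (C2) for the image system, both inclusions are equalities. Thus $JK=1$ on objects. It also holds on 1-cells and 2-cells, since $J$ and $K$ lie over $\mathbf{CAT}$. In particular $J$ is surjective on objects, so it is a biequivalence, and therefore so is $K$. ∎

## 7. The remaining theorems

### Lax and colax morphisms

Let $\mathbf{CFS}_{\mathcal M}$ and $\mathbf{CFS}_{\mathcal E}$ be defined like $\mathbf{CFS}$, but with functors required to preserve only the indicated class.

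**Theorem C** ([4, Theorem 5.1]). *$J$ extends to a biequivalence over $\mathbf{CAT}$ from pseudoalgebras and lax morphisms to $\mathbf{CFS}_{\mathcal M}$. Dually, it extends to one from pseudoalgebras and colax morphisms to $\mathbf{CFS}_{\mathcal E}$.*

*Proof.* By Lemma 6 and Theorem B, we need only show that a lax morphism $(F,\varphi)$ preserves $\mathcal M$. Let $q\colon V\to E$ lie in $\mathcal M_A$, and factor $Yq=v\cdot u$ through $Z\in\mathcal{IC}$. By (C1), $Au$ is invertible, so $Fq\cong FAv$.

Put $G=B\,\mathcal IF$. By (3), $\varphi Y$ is invertible, and naturality gives
$$\varphi_Z\cdot Gu=FAu\cdot\varphi_{YV},\qquad FAv\cdot\varphi_Z=\varphi YE\cdot Gv.$$
The first equation shows that $\varphi_Z$ is a split epimorphism. The second shows that $FAv\cdot\varphi_Z\in\mathcal M_B$. Hence $\overline{FAv}$ is a retract of $\overline{FAv}\cdot\varphi_Z\in\mathcal R$, and $Fq\in\mathcal M_B$ by Lemma 1. ∎

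### Restricted classes of diagrams

Let $\Phi\subset\mathcal P$ and $\Psi\subset\mathcal P^\dagger$ be full submonads, which we may take to be closed under isomorphism. Call a diagram $D$ in $\mathcal C$ a *$\Phi$-diagram* if $\operatorname{colim}_i\mathcal C(-,Di)\in\Phi\mathcal C$. This restates Garner's condition that $D$ factor by a final functor through the category of elements of an object of $\Phi\mathcal C$. Define *$\Psi$-diagrams* dually.

Define $\mathbf{CFS}_{\Phi,\Psi}$ by allowing only cocones under $\Phi$-diagrams, cones over $\Psi$-diagrams, and cylinders from the former to the latter. Let $\mathcal I_{\Phi,\Psi}\mathcal C\subset\mathcal{IC}$ be the full subcategory of objects $X$ with $X^+\in\Phi\mathcal C$ and $X^-\in\Psi\mathcal C$.

**Theorem D** ([4, Theorem 6.1]). *Theorems A, B and C hold for $\mathbf{CFS}_{\Phi,\Psi}$ and $\mathcal I_{\Phi,\Psi}$.*

*Proof.* The proofs above use only the following properties of the allowed diagrams, and their duals.

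- Single objects are allowed diagrams. This holds because $\Phi$ contains the representables.
- Allowed diagrams are stable under isomorphism and under applying functors. This holds because $\mathcal PF$ is cocontinuous and restricts to $\Phi$.
- The object $V$ constructed in Lemma 2(a) lies in the envelope. Indeed, $D^+$ is a $\Phi$-diagram in $\Phi\mathcal C$, so its colimit in $\mathcal{PC}$ lies in $\Phi\mathcal C$, by closure under the multiplication of $\mathcal P$.
- The diagram $D$ chosen in Lemma 2(c) is allowed. This holds by definition, since $X^+\in\Phi\mathcal C$.

The same proofs therefore apply. ∎

## References

1. T. Avery and T. Leinster, *Isbell conjugacy and the reflexive completion*, Theory Appl. Categ. 36 (2021), 306–347.
2. A. A. Beilinson, J. Bernstein and P. Deligne, *Faisceaux pervers*, Astérisque 100 (1982).
3. P. J. Freyd and G. M. Kelly, *Categories of continuous functors I*, J. Pure Appl. Algebra 2 (1972), 169–191.
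4. R. Garner, *The Isbell monad*, Adv. Math. 274 (2015), 516–537; arXiv:1410.7108.
5. T. Geiß, *Factorization systems on ∞-categories: un/straightening and monadicity*, arXiv:2608.29261 (2026).
6. J. R. Isbell, *Structure of categories*, Bull. Amer. Math. Soc. 72 (1966), 619–655.
7. G. M. Kelly, *Basic Concepts of Enriched Category Theory*, London Math. Soc. Lecture Note Ser. 64, Cambridge University Press, 1982.
8. M. Korostenski and W. Tholen, *Factorization systems as Eilenberg–Moore algebras*, J. Pure Appl. Algebra 85 (1993), 57–72.
9. D. Pavlovic and D. J. D. Hughes, *Tight limits and completions from Dedekind-MacNeille to Lambek-Isbell*, arXiv:2204.09285 (2022).
10. M. Shulman, *Reedy categories and their generalizations*, arXiv:1507.01065 (2015).
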